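\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\def\Real{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\f{\mathfrak{f}}
\def\k{\mathfrak{k}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\t{\mathfrak{t}}
\def\u{\mathfrak{u}}
\def\so{\mathfrak{so}}
\def\sp{\mathfrak{sp}}
\def\sl{\mathfrak{sl}}
\def\su{\mathfrak{su}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Holonomy of compact Einstein manifolds]{Holonomy algebras of compact Einstein pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The holonomy algebra of a compact Einstein pseudo-Riemannian manifold with non-zero scalar curvature is shown to be a direct sum of irreducible algebras. This holds in every signature, and completeness is not assumed. One of Berger's series, $\sp(2n,\Co)\oplus\sl(2,\Co)$ with $n\geq2$, does not occur on compact manifolds at all. Conversely, all irreducible algebras $\so(p,q)$, $\u(r,s)$ and $\so(n,\Co)$, with three possible exceptions, are realized on compact Einstein manifolds with non-zero scalar curvature. In the Lorentzian signature the resulting list is complete.

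\medskip
\noindent{\bf Keywords:} holonomy algebra; compact Einstein manifold; parallel isotropic distribution; pseudo-K\"ahlerian manifold; holomorphic Riemannian metric.
\end{abstract}

\maketitle

\section{Introduction}

The theorems of de Rham and Berger reduce the holonomy algebra of a Riemannian manifold to a short list of irreducible algebras \cite{Ber,Besse}. Berger's list is known in all signatures \cite{Ber,Bry}, but for an indefinite metric the reduction fails, because an invariant subspace may be degenerate. The Lorentzian algebras are classified nevertheless, see \cite{Lei}, while from index two on an arbitrary orthogonal Lie algebra can appear as a quotient of a holonomy algebra \cite{GalNote}. For Einstein metrics with non-zero scalar curvature, Galaev \cite{Gal} described the possible algebras in every signature, extending his Lorentzian result \cite{GalEin}. They consist of a known reductive part and a nilpotent ideal, for which there are in general many choices.

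These results are local. Here we ask which of the algebras occur on \emph{compact} Einstein manifolds. Earlier work on the compact case deals with special classes, such as space forms \cite{Kul}, Clifford--Klein forms of symmetric spaces \cite{BL,KO,KY} and indefinite K\"ahler--Einstein surfaces \cite{Pet}. Einstein metrics on nilpotent Lie groups are constructed in \cite{CR}.

We prove that on a compact Einstein manifold with non-zero scalar curvature the reduction to Berger's list is valid in every signature (Theorem \ref{thA}). Thus none of the weakly irreducible, not irreducible algebras of \cite{Gal} occurs. Of the six non-symmetric series of irreducible algebras, $\sp(2n,\Co)\oplus\sl(2,\Co)$ is excluded as well. We then realize all irreducible members of the series $\so(p,q)$, $\u(r,s)$ and $\so(n,\Co)$, except for $\u(1,1)$, $\so(4,\Co)$ and $\so(5,\Co)$ (Theorem \ref{thB}). This gives a complete classification in the Lorentzian signature (Theorem \ref{thL}). In general the classification remains incomplete. We do not decide the three algebras just named, the two real quaternionic series in indefinite signature, or the symmetric algebras.

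The restrictions come from characteristic forms. For locally homogeneous manifolds, arguments of this kind are due to Kobayashi and Ono \cite{KO} and to Benoist and Labourie \cite{BL}. Several of our examples are obtained from the Riemannian constructions of Page \cite{Page}, Koiso and Sakane \cite{KS}, and Wang and Ziller \cite{WZ90}. For this we use the duality between compact and non-compact groups, which Kath \cite{Kath} studied for homogeneous spaces. The algebras $\so(1,2m+1)$ are obtained from periodic solutions of a system of ordinary differential equations.

\section{Background}

Manifolds are connected and have no boundary. A metric of signature $(p,q)$ has $p$ negative directions. We write the Einstein equation as $\Ric=\Lambda g$, where $\Ric(X,Y)=\tr(Z\mapsto R(Z,X)Y)$. Replacing $g$ by $-g$ preserves the holonomy algebra, interchanges $p$ and $q$, and changes the sign of $\Lambda$.

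A holonomy algebra $\g$ is a \emph{Berger algebra}, i.e., it is spanned by the values of algebraic curvature tensors with values in $\g$. A Berger algebra is called \emph{symmetric} if the second Bianchi identity forces $\nabla R=0$. For an analytic metric, $\g$ is spanned by the values of the tensors $\nabla^kR$, $k\geq0$, at one point \cite[Ch.~II, \S10]{KN}. If the tangent space is an orthogonal sum of $\g$-invariant subspaces $V_i$, then the metric is locally a product, and $\g$ is the direct sum of Berger algebras $\g_i\subset\so(V_i)$ \cite{Wu}.

By Berger's theorem \cite{Ber,Bry}, see also \cite[Sections 2, 3]{Gal}, an irreducible Berger algebra admitting a curvature tensor with non-zero Ricci tensor is either symmetric or one of the following:
\begin{gather}
\so(p,q),\qquad \u(r,s)\subset\so(2r,2s),\qquad \so(n,\Co)\subset\so(n,n),\label{list1}\\
\sp(r,s)\oplus\sp(1)\subset\so(4r,4s),\qquad \sp(2n,\Real)\oplus\sl(2,\Real)\subset\so(2n,2n),\label{list2}\\
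\sp(2n,\Co)\oplus\sl(2,\Co)\subset\so(4n,4n).\label{list3}
\end{gather}
In \eqref{list1} the algebras $\so(1,1)$ and $\so(2,\Co)$ are omitted, since they are not irreducible. In \eqref{list2} and \eqref{list3} we assume $r+s\geq2$ and $n\geq2$. The only irreducible subalgebra of $\so(1,n)$ is $\so(1,n)$ itself \cite{DO}.

Every connected linear semisimple Lie group has a torsion-free cocompact lattice \cite{Bor}.

Finally, let $U$ be a compact Lie group with a bi-invariant metric $Q$, let $H$ be a closed subgroup, and let $\h^\perp=\oplus\m_i$ be an orthogonal decomposition. Suppose that some group of automorphisms of $U$ containing the conjugations by $H$ preserves $H$ and $Q$, and that the $\m_i$ are irreducible and pairwise inequivalent under it. Then the Ricci endomorphism of the metric $\sum c_iQ|_{\m_i}$ on $U/H$ acts on $\m_k$ as the scalar
\begin{equation}\label{ric}
r_k=\frac{b_k}{2c_k}+\frac1{4\dim\m_k}\sum_{i,j}[ijk]\Big(\frac{c_k}{c_ic_j}-\frac{2c_j}{c_ic_k}\Big),
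\end{equation}
see \cite{PS}. Here the Killing form equals $-b_kQ$ on $\m_k$, and $[ijk]$ is the sum of the numbers $Q([X,Y],Z)^2$ over orthonormal bases of $\m_i$, $\m_j$, $\m_k$.

\section{Some lemmas}

\begin{lem}\label{lemE}
Let $\g\subset\so(p,q)$ preserve an isotropic subspace $V\neq0$, and let $R$ be a curvature tensor with values in $\g$ such that $\Ric(R)=\Lambda g$. Put
$$\rho(X,Y)=\tr\big(R(X,Y)|_V\big),\qquad g(EX,Y)=\rho(X,Y).$$
Then $E\in\g$, and $E$ acts on $V$, $V^\perp/V$ and $\Real^{p,q}/V^\perp$ as the scalars $\Lambda$, $0$ and $-\Lambda$, respectively.
\end{lem}

\begin{proof}
Let $p_a$ be a basis of $V$, and choose vectors $q_a$ with $g(p_a,q_b)=\delta_{ab}$. The pair symmetry of $R$ gives $E=\sum R(p_a,q_a)\in\g$. It also gives $R(V,V^\perp)=0$, since $g(R(A,B)V,V^\perp)=0$ for all $A,B$.

If $X,Y\in V^\perp$ and $Z\in V$, then $R(X,Y)Z=0$ by the Bianchi identity. Hence $\rho(V^\perp,V^\perp)=0$, i.e., $EV^\perp\subset V$.

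Let $Z\in V$ and let $X$ be arbitrary. The map $Y\mapsto R(Y,X)Z$ takes values in $V$, so its trace may be computed on $V$. For $Y\in V$ the Bianchi identity reads $R(Y,X)Z=R(Z,X)Y$. Therefore $\Lambda g(X,Z)=\rho(Z,X)$, i.e., $EZ=\Lambda Z$. The last assertion follows from the skew-symmetry of $E$.
\end{proof}

Let $U$ be a compact connected semisimple Lie group with an involutive automorphism $\sigma$. Let $K$ be the identity component of the fixed group of $\sigma$, and let $\u=\k\oplus\p$ be the eigenspace decomposition. For a compact analytic $K$-manifold $F$, put $X=U\times_KF$. Then $\sigma$ acts on $X$ by $[u,z]\mapsto[\sigma(u),z]$, and $TX=\p\oplus TF$ along $F$. This includes the case $X=U/H$ with $H\subset K$.

\begin{lem}\label{lemD}
Let $g$ be an analytic Einstein metric on $X$ that is invariant under $U$ and $\sigma$ and positive definite on $\p$. Then there is a compact Einstein manifold with the same constant $\Lambda$ and the same complexified holonomy algebra, whose signature is obtained by reversing $\dim\p$ positive directions of $g$.
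\end{lem}

\begin{proof}
Let $G\subset U_\Co$ be the connected subgroup with the Lie algebra $\k\oplus i\p$, and put $X^*=G\times_KF$. By the $\sigma$-invariance, $\p\perp TF$. So the complex bilinear extension of $g$ is real on $TX^*|_F=i\p\oplus TF$, and it defines a $G$-invariant metric $g^*$ of the stated signature.

Use the charts $(Y,z)\mapsto[\exp Y,z]$, and write $\exp(-Y)\,d\exp Y=\theta_\k+\theta_\p$. Both metrics are then given by the expression
$$g_z(\theta_\p,\theta_\p)+g_z(dz+\theta_\k\cdot z,\;dz+\theta_\k\cdot z),$$
which is holomorphic in $Y\in\p\otimes\Co$. It is restricted to $Y\in\p$ for $g$ and to $Y\in i\p$ for $g^*$. Hence the tensors $\nabla^kR$ of the two metrics have the same complexifications at the points of $F$. This proves the assertions about $\Lambda$ and the holonomy algebra. A torsion-free cocompact lattice in $G$ acts freely, properly and cocompactly on $G/K$, and therefore on $X^*$.
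\end{proof}

\begin{lem}\label{lemG}
Let $X$ be a compact simply connected homogeneous Einstein Riemannian manifold of dimension $n$ with irreducible holonomy and with $\chi(X)=0$. If $X$ is not symmetric, in particular if $b_2(X)>0$ or $b_3(X)>1$, then its holonomy algebra is $\so(n)$.
\end{lem}

\begin{proof}
We have $\Lambda>0$ by Bochner's theorem. If $X$ is K\"ahlerian, then it is a flag manifold \cite[Ch.~8]{Besse}. If it is quaternionic-K\"ahlerian, then its odd Betti numbers vanish \cite{Sal}. In both cases $\chi(X)>0$, so the claim follows from Berger's theorem. An irreducible compact symmetric space has $b_3\leq1$, and it has $b_2=0$ unless it is K\"ahlerian.
\end{proof}

\section{The general case}

\begin{theorem}\label{thA}
Let $(M,g)$ be a compact Einstein pseudo-Riemannian manifold with $\Lambda\neq0$. Then its holonomy algebra $\g$ preserves no non-zero isotropic subspace. There are an orthogonal decomposition and a decomposition into ideals,
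$$T_xM=V_1\oplus\cdots\oplus V_t,\qquad \g=\g_1\oplus\cdots\oplus\g_t,$$
such that each $\g_i\subset\so(V_i)$ is irreducible and is either a symmetric Berger algebra or one of the algebras \eqref{list1}, \eqref{list2}.
\end{theorem}

\begin{proof}
Suppose that $\g$ preserves a non-zero isotropic subspace, and let $V$ be a minimal one. Apply Lemma \ref{lemE} to the curvature tensor at $x$. It gives an element $E\in\g$ whose $\Lambda$-eigenspace is exactly $V$. Any $\g$-submodule isomorphic to $V$ lies in this eigenspace, and so equals $V$. Thus the minimal invariant isotropic subspaces are pairwise non-isomorphic simple modules, and there are only finitely many of them. The full holonomy group permutes them. After passing to a finite cover, we may assume that $V$ extends to a parallel distribution $\mathcal V$ of rank $m\geq1$ on $M$.

The $2$-form $\rho(X,Y)=\tr(R(X,Y)|_{\mathcal V})$ is the curvature of the real line bundle $\wedge^m\mathcal V$. Choose a fibre metric on this bundle. The connection form $\theta$ of a local unit section does not depend on the sign of the section, so it is globally defined, and $\rho=d\theta$.

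Since $\mathcal V$ is parallel, $(\nabla_Z\rho)(X,Y)=\tr((\nabla_ZR)(X,Y)|_{\mathcal V})$. The curvature tensor of an Einstein metric is divergence-free by the second Bianchi identity. Hence $d^*\rho=0$, and
$$\int_M\langle\rho,\rho\rangle=\int_M\langle\theta,d^*\rho\rangle=0.$$
On the other hand, Lemma \ref{lemE} shows that
$$\langle\rho,\rho\rangle=-\tfrac12\tr E^2=-m\Lambda^2$$
at every point. This contradiction proves the first assertion.

For an invariant subspace $W$, the subspace $W\cap W^\perp$ is invariant and isotropic, so it is zero. Hence $T_xM$ is an orthogonal sum of irreducible subspaces $V_i$. Each $\g_i$ is a Berger algebra with a curvature tensor whose Ricci tensor is $\Lambda g|_{V_i}$. It remains to exclude \eqref{list3}, which is done in the following proposition.
\end{proof}

\begin{prop}\label{propC}
The algebra \eqref{list3}, $n\geq2$, is not the holonomy algebra of a compact pseudo-Riemannian manifold. Nor is it a summand in an orthogonal decomposition of such a holonomy algebra.
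\end{prop}

\begin{proof}
Suppose that $\g=\g_1\oplus\g'$, where $\g_1$ is the algebra \eqref{list3} acting on $V=\Co^{2n}\otimes\Co^2$, and $\g'\subset\so(V^\perp)$. The holonomy group lies in the normalizer of $\g$ in the orthogonal group. This normalizer is algebraic, so after passing to a finite cover the holonomy group lies in its identity component. That component preserves the simple ideals of $\g_1$, the subspaces $V$ and $V^\perp$ with their orientations, and the complex structure of $V$. We obtain the following parallel objects on $M$: a complex distribution $V$, a complex bilinear form $h$ on it with ${\rm Re}\,h=g|_V$, a complex bundle $\mathcal Q\subset{\rm End}_\Co V$ of rank three with the fibre $\sl(2,\Co)$, and a volume form $\nu$ of $V^\perp$.

The algebra $\g_1\otimes\Co$ is the sum of two ideals acting separately on the orthogonal subspaces $V^{1,0}$ and $V^{0,1}$. Hence the curvature of $V$ is a complex multilinear tensor on $V$. We may therefore use the complexified form of the structure theorem for quaternionic-K\"ahlerian curvature tensors \cite{Sal}, \cite[Ch.~14]{Besse}. It says that the curvature of $\mathcal Q$ is
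$$R^{\mathcal Q}=c\sum_{a=1}^3\omega_a\otimes\ad I_a,\qquad \omega_a=h(I_a\cdot,\cdot),$$
where $I_1,I_2,I_3$ is a local basis of $\mathcal Q$ satisfying the quaternion relations. The complex function $c$ is constant by the second Bianchi identity. It is non-zero, since otherwise $\g_1\subset\sp(2n,\Co)$.

Thus $\Omega=\tr_\Co(R^{\mathcal Q}\wedge R^{\mathcal Q})$ is a non-zero multiple of $\sum\omega_a\wedge\omega_a$. Its $n$-th power is a complex volume form of $V$, and $\Omega^{n+1}=0$. But $\Omega$ represents $-8\pi^2{\rm ch}_2(\mathcal Q)$, which is a real class, so $[\Omega]=[\overline\Omega]$. Since $\nu$ is closed,
$$0\neq\int_M\Omega^n\wedge\overline\Omega{}^n\wedge\nu=\int_M\Omega^{2n}\wedge\nu=0,$$
a contradiction.
\end{proof}

The $\g$-modules $V_i$ in Theorem \ref{thA} are pairwise non-isomorphic, so the decomposition is unique. The corresponding distributions on the universal cover are permuted by isometries. Each of them is preserved by every connected group of isometries and by every parallel endomorphism. We call them the \emph{factors}.

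The next theorem is a converse to Theorem \ref{thA} for the series \eqref{list1}.

\begin{theorem}\label{thB}
Each of the following is the holonomy algebra of a compact Einstein pseudo-Riemannian manifold with $\Lambda\neq0$:
\begin{itemize}
\item[{\bf a)}] $\u(r,s)$ with $(r,s)\neq(1,1)$;
\item[{\bf b)}] $\so(n,\Co)$ with $n\geq3$, $n\neq4,5$;
\item[{\bf c)}] $\so(p,q)$ with $p+q\geq2$, $(p,q)\neq(1,1)$.
\end{itemize}
\end{theorem}

Spheres and complex projective spaces settle the definite cases. The rest of the proof occupies Sections \ref{secU}--\ref{secL}.

\section{The case of $\u(r,s)$}\label{secU}

Let $r,s\geq1$ and $k=r+s-1\geq2$. Take compact Riemann surfaces $B_1,\dots,B_k$ with metrics $g_i$ as follows: $s-1$ of them are unit spheres, and $r$ of them carry the negative of a hyperbolic metric. In both cases the K\"ahler form $\omega_i$ equals the Ricci form.

We need non-zero rational numbers $\kappa_i\in(-1,1)$, equal to $\pm\frac12$ on the spheres, such that
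\begin{equation}\label{fut}
\int_{-1}^1xP(x)\,dx=0,\qquad P(x)=\prod_{i=1}^k(1+\kappa_ix).
\end{equation}
For even $k$ take $P=(1-x^2/4)^{k/2}$. For odd $k$ take
$$P=P_0\,(1+x/2)^2(1+\kappa x),\qquad P_0=(1-x^2/4)^{(k-3)/2},$$
and assign $\kappa$ to a hyperbolic surface. With $\mu_j=\int_{-1}^1x^jP_0\,dx$, condition \eqref{fut} becomes $\kappa=-4\mu_2/(4\mu_2+\mu_4)$. This is a rational number in $(-1,0)$.

Choose the genera so that all $\kappa_i\chi(B_i)$ are integers. Then there is a circle bundle over $\prod B_i$, with fibres of period $2\pi$, having a connection form $\theta$ with $d\theta=\sum\kappa_i\omega_i$. For $|x|<1$ put
$$g=\sum_i(1+\kappa_ix)g_i+\frac{dx^2}{\Theta}+\Theta\,\theta^2,\qquad \Theta(x)=-\frac2{P(x)}\int_{-1}^xyP(y)\,dy.$$
This is the ansatz of Calabi used in \cite{KS}. By \eqref{fut}, $\Theta>0$ on $(-1,1)$, $\Theta(\pm1)=0$ and $\Theta'(\pm1)=\mp2$. Hence $g$ extends analytically to the associated $S^2$-bundle $M$ over $\prod B_i$. It is pseudo-K\"ahlerian of signature $(2r,2s)$, with the K\"ahler form $\omega=\sum\omega_i+d(x\theta)$. The usual formula for the Ricci form \cite{HS} does not depend on the signature, and it gives
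$$\sum_i\omega_i-\frac12\,d\Big(\frac{(P\Theta)'}{P}\,\theta\Big)=\omega.$$
So $g$ is Einstein with $\Lambda=1$.

Consider a point of the universal cover with $|x|<1$. Its tangent space is the sum of the fibre plane $\Pi$ and of the horizontal lifts $\m_i$ of the planes $TB_i$. The rotations of the universal covers of the $B_i$ lift to a connected group of isometries fixing the fibre through this point. This group acts trivially on $\Pi$, and the $\m_i$ are pairwise inequivalent non-trivial irreducible modules. The factors are invariant under this group and under the complex structure. So each of the planes $\Pi,\m_1,\dots,\m_k$ lies in one factor.

The factors are integrable, and $d\theta|_{\m_i}\neq0$. Hence the factor containing $\m_i$ is not orthogonal to $\Pi$, and therefore it contains $\Pi$. This shows that the holonomy algebra is irreducible.

The fibres are totally geodesic, being components of fixed point sets, and their curvature is $-\Theta''/2$. If $g$ were locally symmetric, this would be constant, so that $\Theta=1-x^2$. Then $(P\Theta)'=-2xP$ would give $P'=0$, which is false. Thus the holonomy algebra is one of \eqref{list1}, \eqref{list2}. It preserves $\omega$, so it is $\u(r,s)$. This proves Theorem \ref{thB}~a).

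\section{The case of $\so(n,\Co)$}\label{secC}

Let $U$ be a compact semisimple Lie group of dimension $n$ with a left-invariant Einstein metric whose holonomy algebra is $\so(n)$. The metric extends to a left-invariant holomorphic metric $h$ on $U_\Co$. The real part of $h$ has the same connection as $h$, and it is Einstein with the constant $2\Lambda>0$. Its tensors $\nabla^kR$ at the identity are the complex multilinear extensions of those of $U$, so its holonomy algebra is $\so(n,\Co)$. The metric descends to the quotient of $U_\Co$ by a cocompact lattice.

For $n=7$ we use instead a compact quotient of the complex sphere ${\rm SO}(8,\Co)/{\rm SO}(7,\Co)$, which exists by \cite{KY}. Theorem \ref{thB}~b) then follows from the next proposition.

\begin{prop}\label{propG}
For $n=3,6$ and for every $n\geq8$ there is a compact semisimple Lie group of dimension $n$ with a left-invariant Einstein metric of holonomy $\so(n)$.
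\end{prop}

\begin{proof}
Put $F={\rm SU}(2)$. We use the fact that an invariant integrable distribution on a homogeneous space corresponds to a subalgebra containing the isotropy algebra.

{\bf 1. The dimensions $n=3k$.} Consider the space $X=F^{k+1}/\Delta F\simeq F^k$ with the metric induced by the Killing form. The group $\Delta F\times S_{k+1}$ acts irreducibly on its tangent space, so it is Einstein.

A subalgebra of $\f\otimes\Real^{k+1}$ containing the diagonal has the form $\f\otimes A$, where $A$ consists of the functions constant on the blocks of a partition of $k+1$ points. A splitting of $X$ would give two partitions with $\alpha\geq2$ and $\beta\geq2$ blocks, where $\alpha+\beta-2=k$. Their functions of mean zero would be mutually orthogonal, so every block of the first partition would meet every block of the second. Then $k+1\geq\alpha\beta>\alpha+\beta-1$, a contradiction.

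So $X$ is irreducible. For $k=1$ it is a round sphere. For $k\geq2$ we have $b_3(X)=k$, and Lemma \ref{lemG} applies.

{\bf 2. The dimensions $n=8+3(N-1)$ and $n=10+3(N-1)$, $N\geq1$.} Let $U_0$ be ${\rm SU}(3)$ or ${\rm Spin}(5)$, and let $F\to U_0$ be the principal homomorphism. Then $\u_0=\f\oplus\m_2$, where $\m_2$ is irreducible of dimension $d=5$ or $d=7$. Put
$$X=(U_0\times F^N)/\Delta F\simeq U_0\times F^{N-1}.$$
Normalize $Q$ to be the negative of the Killing form of $\f$ on each of the $N+1$ copies of $\f$. The Killing form of $\u_0$ is then $-\beta Q$, with $\beta=6$ or $\beta=15$.

The tangent space of $X$ is $\m_1\oplus\m_2\oplus\m_3$, where
$$\m_1=\{(N\xi,-\xi,\dots,-\xi)\},\qquad \m_3=\Big\{(0,\xi_1,\dots,\xi_N)\,\Big|\,\sum\xi_j=0\Big\}.$$
These modules are irreducible and pairwise inequivalent under $\Delta F\times S_N$. We have $b_1=\frac{N\beta+1}{N+1}$, $b_2=\beta$ and $b_3=1$ in \eqref{ric}. Up to permutations, the only numbers $[ijk]$ that can be non-zero are
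\begin{gather*}
[111]=\frac{3(N-1)^2}{N(N+1)},\qquad [122]=\frac{3N(\beta-1)}{N+1},\qquad [133]=\frac{3(N-1)}{N(N+1)},\\
[222]=\beta d-6(\beta-1),\qquad [333]=\frac{3(N-1)(N-2)}N.
\end{gather*}
For $c_1=\frac{N+1}N$, $c_2=\frac1y$ and $c_3=\frac1{Nw}$, formula \eqref{ric} gives
$$r_1=\frac{1+(\beta-1)y^2+(N-1)w^2}4,\qquad r_3=\frac{N+2}4\,w-\frac{w^2}2,$$
and $r_2=3y-\frac32y^2$ or $r_2=\frac{27}4y-3y^2$, respectively.

If $N=1$, then $\m_3=0$, and $r_1=r_2$ holds for $y=\frac1{11}$ or $y=\frac1{26}$. These are known Einstein metrics \cite{DZ}, different from the bi-invariant metric $y=1$.

Let $N\geq2$ and $0<w\leq\frac3{2N}$. Then
$$0<r_3\leq\frac38+\frac3{4N}-\frac9{8N^2}\leq\frac12.$$
Hence the equation $r_2=r_3$ has a continuous solution $y(w)$ with $0<y<\frac15$ or $0<y<\frac1{10}$, respectively. In both cases $(\beta-1)y^2/4<\frac1{20}$. The difference $r_3-r_1$ tends to $-\frac14$ as $w\to0$, while at $w=\frac3{2N}$
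$$r_3-r_1>\frac3{40}+\frac3{16N}-\frac9{16N^2}>0.$$
So $r_1=r_2=r_3$ for some $w$, and we get an Einstein metric.

The $\Delta F$-module $\m_2$ is irreducible and occurs only once, so it lies in one factor $D$. It generates $\u_0$, hence $\m_1\subset D$ and $D^\perp\subset\m_3$. The factor $D$ is $S_N$-invariant, so $D^\perp$ is $0$ or $\m_3$. For $N\geq2$ the distribution $\m_3$ is not integrable, because $[133]\neq0$. Thus $X$ is irreducible.

For $N\geq2$ the third Betti number of $X$ is $N$, and Lemma \ref{lemG} applies. For $N=1$ we use the theorem of Ochiai and Takahashi \cite{OT}: the identity component of the isometry group of a left-invariant metric on a compact simple group consists of products of left and right translations. Our metric is not bi-invariant, so its connected isotropy group is a proper subgroup of ${\rm Ad}(U_0)$ and acts reducibly. Hence $X$ is not symmetric, and Lemma \ref{lemG} applies again.
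\end{proof}

\section{The case of $\so(p,q)$}\label{secO}

In this section we prove Theorem \ref{thB}~c) for all signatures except $(1,2m+1)$ and $(2m+1,1)$. We apply Lemma \ref{lemD} to Riemannian Einstein manifolds $X$ with holonomy $\so(n)$. The resulting compact manifold has $p=\dim\p$ negative directions, and its holonomy algebra is $\so(p,n-p)$.

We begin with an explicit family of the torus bundles of \cite{WZ90}. Let $U={\rm SU}(2)^k$, with the maximal torus $T$ and the decomposition $\u=\t\oplus\m_1\oplus\cdots\oplus\m_k$. Let $g_i$ and $\omega_i$ be the metric and the area form of the unit sphere, pulled back by the $i$-th Hopf map. Let $\theta_i$ be the left-invariant $1$-form with $d\theta_i=\omega_i$.

Let $(P_{ij})$ be the orthogonal projection of $\Real^k$ onto a rational subspace $W$. Put
$$c_i=\frac1{1+P_{ii}},\qquad g=\sum_ic_ig_i+2\sum_{i,j}P_{ij}c_ic_j\,\theta_i\theta_j.$$
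The kernel of $g$ is a rational subspace $\h\subset\t$. So $g$ is a metric on $X=U/H$, where $H\subset T$ is the corresponding subtorus.

Let $w^a$ be an orthonormal basis of $W$. The vertical part of $g$ is $\sum(\eta^a)^2$, where $\eta^a=\sqrt2\sum_iw^a_ic_i\theta_i$. The forms $d\eta^a$ are parallel on the base $(S^2)^k$. By O'Neill's formulas \cite[Ch.~9]{Besse}, the mixed Ricci curvature vanishes, the vertical Ricci tensor is $\sum_iw^a_iw^b_i=\delta_{ab}$, and the Ricci eigenvalue on $\m_i$ is $1/c_i-P_{ii}=1$. So $g$ is Einstein. We use two choices of $W$:
$$W_1=\Real(1,\dots,1)\quad(k\geq1),\qquad W_2=W_1\oplus\Real(1,-1,0,\dots,0)\quad(k\geq3).$$

Conjugations by $T$ are isometries, so each $\m_i$ lies in one factor. By integrability this factor contains the image $Z_i$ of $[\m_i,\m_i]$ in $\t/\h$. The lines $Z_i$ span $\t/\h$, and $Z_i\perp Z_j$ only if $P_{ij}=0$. For both choices of $W$ we have $P_{ik}\neq0$ for all $i$. Hence $X$ is irreducible. Moreover, $\chi(X)=0$ and $b_2(X)=k-\dim W$. If $k=1$, then $X$ is a round sphere; otherwise Lemma \ref{lemG} applies. In either case the holonomy algebra is $\so(n)$.

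{\bf 1. Odd $n\geq3$.} Take $W_1$, so that $n=2k+1$. Let $\sigma$ be the conjugation by ${\rm diag}(i,-i)$ in $l$ of the $k$ factors of $U$. This gives $p=2l$ for $1\leq l\leq k$.

{\bf 2. Even $n\geq8$.} Take $W_2$, so that $n=2k+2$. The same involutions give all even $p$ with $2\leq p\leq n-2$. Next let $\sigma$ interchange the first two factors and act as above in $l$ of the remaining ones. The matrix $(P_{ij})$ is invariant under this transposition, so $g$ is $\sigma$-invariant and $c_1=c_2$. On $\h$ we have $c_1\theta_1=c_2\theta_2$, so $H\subset K$. This gives $p=2l+3$ for $0\leq l\leq k-2$, i.e., all odd $p$ with $3\leq p\leq n-3$.

{\bf 3. The signatures $(2,2)$, $(4,2)$ and $(3,3)$.} For $(2,2)$ take the Page metric on ${\rm SU}(2)\times_{{\rm U}(1)}S^2$ \cite{Page}, \cite[Ch.~9]{Besse}. It is invariant under ${\rm SU}(2)$ and under the rotations of the fibre, hence under the conjugation by ${\rm diag}(i,-i)$. It is neither K\"ahlerian nor symmetric, so its holonomy algebra is $\so(4)$.

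For $(4,2)$ take ${\rm SU}(3)/T^2$ with the metric induced by the Killing form, and $K={\rm S}({\rm U}(1)\times{\rm U}(2))$. This metric is Einstein and not K\"ahlerian \cite[Ch.~8, 9]{Besse}. It is irreducible, since ${\rm SU}(3)$ has no homogeneous space of dimension $1$, $2$ or $3$. It is not symmetric, since $b_2=2$. So its holonomy algebra is $\so(6)$.

For $(3,3)$ take the space ${\rm SU}(2)^3/\Delta{\rm SU}(2)$ from the proof of Proposition \ref{propG}, and let $\sigma$ interchange two factors.

\section{Lorentzian manifolds}\label{secL}

The following theorem completes the proof of Theorem \ref{thB}.

\begin{theorem}\label{thP}
For every $m\geq1$ the manifold $S^1\times{\rm SO}(m+2)/{\rm SO}(m)$ has an analytic Einstein Lorentzian metric with $\Lambda>0$ and with the holonomy algebra $\so(1,2m+1)$.
\end{theorem}

For $m=1$ the equations below describe the Bianchi IX model with a cosmological constant, whose recurrent orbits were studied numerically, with dust added, in \cite{OOST}. We shoot from a point of symmetry and count oscillations, in the spirit of B\"ohm \cite{Bohm}.

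\begin{proof}
{\bf 1. The equations.} Let $Q$ be the metric on $\so(m+2)$ for which the standard basis $E_{ij}$, $i<j$, is orthonormal. Put $\m_0=\Real E_{12}$. Let $\m_1$ and $\m_2$ be spanned by the $E_{1j}$ and by the $E_{2j}$ with $j\geq3$, and put $Q_i=Q|_{\m_i}$. Consider the metric
$$g=-\frac{dx^2}f+fQ_0+a^2e^{\varphi}Q_1+a^2e^{-\varphi}Q_2,$$
where $a>0$, $f>0$ and $\varphi$ are functions of $x$. Conjugations by $L={\rm O}(1)\times{\rm O}(1)\times{\rm O}(m)$ are isometries. The $L$-modules $\Real\partial_x,\m_0,\m_1,\m_2$ are irreducible and pairwise inequivalent, so the Ricci tensor is diagonal.

In \eqref{ric} we have $b_i=2m$, and $[012]=m$ is the only non-zero triple. So the Ricci eigenvalues of the slices are
$$r_0=\frac{mf}{2a^4}-\frac{2m\sinh^2\varphi}f,\qquad r_{1,2}=\frac{me^{\mp\varphi}}{a^2}-\frac f{2a^4}\pm\frac{\sinh2\varphi}f.$$
Let $dt=dx/\sqrt f$, and let $l_i$ be one half of the logarithmic $t$-derivative of the coefficient of $Q_i$. The Einstein equations are
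$$\dot l_i+l_i(l_0+ml_1+ml_2)+r_i=\Lambda,\qquad \dot l_0+l_0^2+m(\dot l_1+l_1^2+\dot l_2+l_2^2)=\Lambda.$$
Put $u=f\varphi'$ and $\E=u^2+4\sinh^2\varphi$. The equations are equivalent to the system
\begin{align}
a''&=\frac1{4a^3}-\frac{a\E}{4f^2},\label{e1}\\
(a^{2m}f')'&=a^{2m}\Big(2\Lambda-\frac{mf}{a^4}+\frac{4m\sinh^2\varphi}f\Big),\label{e2}\\
(a^{2m}u)'&=a^{2m}\Big(\frac{2m\sinh\varphi}{a^2}-\frac{2\sinh2\varphi}f\Big)\label{e3}
\end{align}
together with the constraint
\begin{equation}\label{e4}
aa'f'+(2m-1)fa'^2+m\cosh\varphi-\frac f{4a^2}-\frac{a^2\E}{4f}-\Lambda a^2=0.
\end{equation}
From \eqref{e3} we get
\begin{equation}\label{e5}
\E'=-4m\frac{a'}a\,u^2+\frac{4mu\sinh\varphi}{a^2}.
\end{equation}
Differentiation, using \eqref{e1}, \eqref{e2} and \eqref{e5}, shows that the left side of \eqref{e4} is constant along the solutions of the system. For $0<\Lambda<m$ and $\eta\geq0$ we take the initial data
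$$a=1,\quad a'=f'=\varphi=0,\quad \varphi'=\eta,\quad f=\frac{4(m-\Lambda)}{1+\eta^2}\qquad\text{at }x=0.$$
They satisfy \eqref{e4}.

The system is invariant under the reflections $x\mapsto2x_1-x$, $\varphi\mapsto-\varphi$. Hence a solution with $a'=f'=\varphi=0$ at some $T>0$ extends to a $2T$-periodic one. Our aim is to find such a solution.

{\bf 2. The solutions with $\eta=0$.} These are Taub--NUT metrics. We have $\varphi=0$ and $a^2=1+y^2$, where $y=x/2$. For $W=a^{2m}f/4$, equation \eqref{e4} becomes
\begin{equation}\label{eW}
yW_y-W=(1+y^2)^m\big(\Lambda(1+y^2)-m\big).
\end{equation}
Since $W_y(0)=0$, we get
$$W=\Lambda P_{m+1}-mP_m,\qquad P_j=\sum_{l=0}^j\binom jl\frac{y^{2l}}{2l-1}.$$
By \eqref{eW}, the function $W/y$ attains its minimum $\mu(\Lambda)$ on $y>0$ at $y_\Lambda=\sqrt{m/\Lambda-1}$.

For small $\Lambda$ we have $\mu<0$, because $-mP_m$ takes negative values. For $\Lambda\geq m^2/(m+1)$ all coefficients of $W$ are non-negative, so $\mu>0$. At a zero of $\mu$ we have $\Lambda P_{m+1}=mP_m<mP_{m+1}$ at $y_\Lambda$, and therefore $\mu'=P_{m+1}(y_\Lambda)/y_\Lambda>0$. Thus $\mu$ has a unique zero $\Lambda_*<m^2/(m+1)$.

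For $\Lambda\leq\Lambda_*$ the function
$$W_{yy}=2(1+y^2)^{m-1}\big((m+1)\Lambda(1+y^2)-m^2\big)$$
is negative at $0$ and changes its sign once on $y>0$. So $W$ decreases strictly until it reaches its minimum. We conclude the following.
\begin{itemize}
\item If $\Lambda>\Lambda_*$, then $f>0$ for all $x$.
\item If $\Lambda\leq\Lambda_*$, then $f''(0)<0$, and $f'<0$ between $0$ and the first positive zero of $f$. This zero is simple for $\Lambda<\Lambda_*$. For $\Lambda=\Lambda_*$ it is a multiple zero, which we denote by $x_*$.
\end{itemize}

{\bf 3. The first turning point.} Put $A=2+x_*$, and let $c>0$ be the value of the increasing function $a'$ at $x_*/2$ for $\eta=0$. Fix $\ell\in(0,1)$ with $\ell Ae^{3m\ell}<4c$. Choose $x_0<x_*$ so close to $x_*$ that the solution with the parameters $(\Lambda_*,0)$ satisfies
\begin{equation}\label{e6}
mf<\Lambda,\qquad a^{2m}|f'|<\Lambda\ell,\qquad a'>c\qquad\text{at }x_0.
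\end{equation}
For this solution $a''(0)>0>f''(0)$. Hence there is a rectangle $[\Lambda_-,\Lambda_+]\times[0,\eta_0]$, with $\Lambda_-<\Lambda_*<\Lambda_+$, on which all solutions exist on $[0,x_0]$, satisfy \eqref{e6}, and have $a'>0>f'$ on $(0,x_0]$.

Take parameters in this rectangle with $\eta>0$. Let $(0,T)$ be the maximal interval on which the solution exists and $a'>0>f'$. On this interval $a\geq1$, and $a'^2+1/(4a^2)$ decreases by \eqref{e1}. So $a'\leq\frac12$, and \eqref{e5} gives
\begin{equation}\label{e7}
|\E'|\leq3m\E.
\end{equation}
Put $v=-a^{2m}f'>0$. By \eqref{e2} and \eqref{e6}, $v'\leq-\Lambda$ on $[x_0,T)$. Hence $T<x_0+\ell$, $a\leq A$ and $|f'|\leq v<\Lambda\ell$ there. Integration of \eqref{e1} gives
\begin{equation}\label{e8}
\int_{x_0}^T\frac{\E}{f^2}\,dx\leq3.
\end{equation}
By \eqref{e7}, $\E$ is bounded above and below by positive constants on $[0,T)$. If $f$ tended to $0$ at $T$, we would have $f\leq\Lambda\ell(T-x)$ on $[x_0,T)$, contradicting \eqref{e8}. So the solution extends past $T$, and $a'(T)f'(T)=0$.

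If $f'(T)=0$, then $f''(T)>0$, since $v'\leq-\Lambda$. We claim that $a'(T)=0$ implies $a''(T)<0$. Otherwise $\E/f^2\leq1$ at $T$ by \eqref{e1}. Since $f$ decreases, \eqref{e7} gives $\E/f^2\leq e^{3m\ell}$ on $[x_0,T]$. Then $a'(T)>c-\ell Ae^{3m\ell}/4>0$, a contradiction.

Thus a derivative that vanishes at $T$ changes its sign there, and $T$ depends continuously on $(\Lambda,\eta)$. So does
$$\Phi=a'(T)+f'(T).$$
Note that $\Phi=0$ if and only if $a'(T)=f'(T)=0$.

{\bf 4. The sign of $\Phi$.} Let $(\Lambda_j,\eta_j)\to(\bar\Lambda,0)$ in the rectangle, with $\eta_j>0$. We claim that if $\bar\Lambda\neq\Lambda_*$, then $\Phi$ has the sign of $\bar\Lambda-\Lambda_*$ for large $j$.

If $\bar\Lambda>\Lambda_*$, then the limit solution exists on $[0,x_0+\ell]$ and has $a'>0$ on $[x_0,x_0+\ell]$. The same is true for large $j$. Hence $a'(T)>0$, $f'(T)=0$ and $\Phi>0$.

Now consider any solution with $f'(T)=0$. By \eqref{e2}, $-v'\leq A^{2m}(2\Lambda+m\E/f)$. Using \eqref{e8}, we obtain for $x\in[x_0,T]$
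\begin{align*}
f'(x)^2\leq v(x)^2&\leq2A^{2m}\int_x^Tv\Big(2\Lambda+\frac{m\E}f\Big)\\
&\leq2A^{2m}\big(2\Lambda A^{2m}+3m\Lambda\ell\big)f(x)\leq Cf(x),
\end{align*}
where $C$ does not depend on the parameters. If $\bar\Lambda<\Lambda_*$, then the limit solution violates this inequality at a point $x_1>x_0$ just before the simple zero of $f$. For large $j$ we have $T>x_1$, and the inequality still fails at $x_1$. Hence $f'(T)<0$, $a'(T)=0$ and $\Phi<0$. The claim is proved.

Decreasing $\eta_0$, we may assume that $\Phi<0$ for $\Lambda=\Lambda_-$ and $\Phi>0$ for $\Lambda=\Lambda_+$.

{\bf 5. A periodic solution.} Define the angle $\vartheta$ by $(u,2\sinh\varphi)=\sqrt\E\,(\cos\vartheta,\sin\vartheta)$ and $\vartheta(0)=0$. By \eqref{e3}, on $[0,T]$ we have
$$\vartheta'=\frac{2\cosh\varphi}f+\frac{4m}\E\Big(\frac{a'}a\,u\sinh\varphi-\frac{\sinh^2\varphi}{a^2}\Big)\geq\frac2f-2m.$$
Consider a sequence of zeros of $\Phi$ with $\eta_j\to0$. By Step 4, $\Lambda_j\to\Lambda_*$. For every $x_1<x_*$ the solutions converge on $[0,x_1]$, and $T>x_1$ for large $j$. The integral of $1/f$ over $[0,x_*)$ diverges for the limit solution, and $T$ is bounded. Hence $\vartheta(T)\to\infty$ along the sequence.

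Choose an integer $k$ such that $\vartheta(T)<k\pi$ for $\eta=\eta_0$. Then choose $\eta_1\in(0,\eta_0)$ such that $\vartheta(T)>k\pi$ at all zeros of $\Phi$ with $\eta=\eta_1$. By compactness, for a large constant $C_1$ the function
$$\Psi=\vartheta(T)-k\pi+C_1(\eta_0-\eta)|\Phi|$$
is positive for $\eta=\eta_1$. It is negative for $\eta=\eta_0$. By the Poincar\'e--Miranda theorem, $\Phi$ and $\Psi$ have a common zero in $[\Lambda_-,\Lambda_+]\times[\eta_1,\eta_0]$. For these parameters $a'=f'=\varphi=0$ at $T$. So $g$ is $2T$-periodic, and it descends to the compact manifold in the statement.

{\bf 6. The holonomy algebra.} By Theorem \ref{thA} there is a unique Lorentzian factor $D$. The distributions $D$ and $D^\perp$ are invariant under all isometries, in particular under $L$. So each of them is a sum of some of the distributions $\Real\partial_t,\m_0,\m_1,\m_2$. The timelike field $\partial_t$ lies in $D$. Since $D$ is parallel, it contains $\nabla_Y\partial_t=l_iY$ for $Y\in\m_i$. None of the $l_i$ vanishes identically, since $f$ is not constant and $\varphi'(0)\neq0=a'(0)$. Hence $D$ is the whole tangent bundle, and the holonomy algebra is $\so(1,2m+1)$.
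\end{proof}

\begin{theorem}\label{thL}
A subalgebra $\g\subset\so(1,n-1)$ is the holonomy algebra of a compact Einstein Lorentzian manifold with $\Lambda\neq0$ if and only if it is conjugate to
$$\so(1,l)\oplus\h,\qquad 2\leq l\leq n-1,$$
where $\h\subset\so(n-l-1)$ is the holonomy algebra of an Einstein Riemannian manifold with non-zero scalar curvature ($\h=0$ if $l=n-1$). Each of these algebras is realized with $\Lambda<0$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{thA} and \cite{DO}.

For even $l$, case 1 of Section \ref{secO} gives a compact Einstein manifold of signature $(l,1)$ with $\Lambda>0$ and holonomy $\so(l,1)$. For odd $l=2m+1$, such a manifold is obtained by applying Lemma \ref{lemD} to the metric of Theorem \ref{thP}, with $K={\rm SO}(2)\times{\rm SO}(m)$ and $\p=\m_1\oplus\m_2$. After changing the sign of the metric and rescaling, we get a Lorentzian manifold with $\Lambda=-1$.

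By Berger's theorem, $\h$ is the holonomy algebra of a Riemannian symmetric space of non-compact type. Scale the irreducible factors of this space so that $\Lambda=-1$, and take a compact quotient. The product of the two manifolds has the holonomy algebra $\so(1,l)\oplus\h$.
\end{proof}

\section{Final remarks}

Both hypotheses of Theorem \ref{thA} are needed. A flat indefinite torus has parallel isotropic distributions. So does the complete Einstein space ${\rm SL}(n+1,\Real)/{\rm GL}(n,\Real)$, for which $\Lambda\neq0$.

Theorem \ref{thA} applies to the special cases worked out in \cite{Gal}. None of the weakly irreducible, not irreducible algebras of index two listed there occurs on a compact Einstein manifold with $\Lambda\neq0$. A compact para-quaternionic-K\"ahlerian manifold of non-zero scalar curvature, if one exists, has irreducible holonomy.

Among the non-symmetric irreducible algebras, the ones left undecided are $\u(1,1)$, $\so(4,\Co)$, $\so(5,\Co)$ and the algebras \eqref{list2} in indefinite signature. For $\u(1,1)$ the possible complex surfaces are described in \cite{Pet}. For the symmetric algebras the question is whether compact manifolds can be locally modelled on a given symmetric space, which is open in general \cite{KY}. Finally, in Theorem \ref{thB} we have not prescribed the sign of $\Lambda$. This sign matters for products, since all factors must have the same Einstein constant.

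\end{document}
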